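\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\w}{\omega}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vir}{\mathrm{Vir}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Ising vectors, generators and automorphisms of the commutant
subalgebras $M_R$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
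\maketitle

\begin{abstract}
Lam, Sakuma and Yamauchi classified the Ising vectors of a commutant subalgebra
$M_R$ of $V_{\sqrt{2}R}^+$, where $R$ is a root lattice, proved that $M_R$ is
generated in weight two, and computed its automorphism group. We give a short
proof of these results. The classification follows from a trace and the
eigenvalues of $2\times 2$ matrices. The generation follows, for all types at
once, from a bound on the sum of the reflections of the Weyl group.
\end{abstract}

\section{Introduction}

Let $R$ be an indecomposable root lattice of type $A$, $D$ or $E$, with root
system $\Phi$ and Coxeter number $h$. Write $x^\lambda$ for the vector
$e^{\sqrt{2}\lambda}$ of the lattice vertex operator algebra (VOA)
$V_{\sqrt{2}R}$, and $\w$ for the Virasoro element. The fixed point subalgebra
$V_{\sqrt{2}R}^+$ contains the conformal vectors
\begin{align*}
  w^\pm(\alpha)&=\frac18\alpha(-1)^2\vac\pm\frac14(x^\alpha+x^{-\alpha})
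  \qquad(\alpha\in\Phi),\\
  \tw&=\frac{2}{h+2}\,\w+\frac{1}{h+2}\sum_{\alpha\in\Phi}x^\alpha
\end{align*}
of \cite{DMZ,DLMN}. Our subject is the commutant
\[
  M_R=\com_{V_{\sqrt{2}R}^+}(\vir(\tw)).
\]
An \emph{Ising vector} is a conformal vector which generates the simple Virasoro
VOA $L(\frac12,0)$. We work over $\C$, and Ising vectors are not assumed to lie
in a real form. For $R=E_8$ and $y\in R/2R$, put
\[
  \tw_y=\frac1{16}\,\w+\frac1{32}\sum_{\alpha\in\Phi}(-1)^{(\alpha,y)}x^\alpha .
\]
The main result of Lam, Sakuma and Yamauchi \cite{LSY} is the following.

\begin{thm}\label{thm:main}
Let $R$ be an indecomposable root lattice.
\begin{enumerate}
\item[(1)] If $R\ne E_8$, the Ising vectors of $M_R$ are the $|\Phi|/2$ vectors
$w^-(\alpha)$. If $R=E_8$, they are the $120$ vectors $w^-(\alpha)$ and the $135$
vectors $\tw_y$ with $y\ne0$ in $R/2R$ and $(y,y)\in4\Z$.
\item[(2)] $M_R$ is generated by the vectors $w^-(\alpha)$, and so by its weight
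two subspace.
\item[(3)] $\aut(M_R)\simeq\aut(R)/\{\pm1\}$ if $R\ne E_8$, and
$\aut(M_{E_8})\simeq\Sp_8(2)$.
\end{enumerate}
\end{thm}

In \cite{LSY}, part (1) is obtained by embedding $V_{\sqrt{2}R}^+$ in a code VOA,
classifying the Ising vectors of code VOAs, and counting Hamming subcodes. Part
(2) is proved type by type. The types $E_6$ and $E_7$ require branching rules for
$W$-algebras, and $E_6$ also requires the $5A$-algebra. For $E_8$, part (3) uses
the results of \cite{KM,Ma} on 3-transposition groups.

Shimakura \cite{S} later classified the Ising vectors of $V_L^+$ for every even
lattice $L$ without roots. His proof is a reduction to the case treated in
\cite{LSY}. A second route to (2) is to identify $M_R$ with the level two
parafermion VOA (see the introduction of \cite{LLS}) and to apply the theorem of
Dong and Wang \cite{DW} on generators of parafermion VOAs, which rests on a long
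induction in the affine VOA. The automorphism groups of the remaining parafermion
VOAs are determined in \cite{LLS} by means of their simple currents and fusion
rules.

The proof given here uses none of these results. From VOA theory it needs the
construction and unitarity of lattice VOAs, the three irreducible modules of
$L(\frac12,0)$, and the existence of Miyamoto involutions. There are two main
steps.

For (1), we let an Ising vector act on $V_{\sqrt{2}R}$ and its modules. On the
weight one subspace its zero mode has trace $\frac12$ and eigenvalues in
$\{0,\frac1{16},\frac12\}$, so its rank is $1$ or $8$. The coefficient of
$x^\alpha$ in the Ising vector is then read off from a two dimensional space. In
rank $8$ this forces $240$ roots, and $E_8$ appears.

For (2), we take a vector of least weight $n$ in $M_R$ orthogonal to the
subalgebra generated by the $w^-(\alpha)$. It is an eigenvector of
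$\sum_{\alpha>0}(1-r_\alpha)$ with eigenvalue $(h+2)n$, where $r_\alpha$ is the
reflection in $\alpha$. We show that all eigenvalues in weight $n$ are smaller
than this. Part (3) then follows by linear algebra.

Some ingredients have precedents. Comparing Heisenberg components in the Griess
algebra is the key step of \cite{S}. Bounding a lowest weight by the eigenvalues
$0$ and $\frac12$ of Ising vectors is used in \cite[Section 3]{JLY} to show that
an algebra generated by two Ising vectors is simple. The use of simple roots in
Section \ref{sec:aut} follows \cite{LSY}, and the linearity argument there is a
standard one which also occurs in \cite{LLS}. I have not found the arguments for
Theorem \ref{thm:ising} and Proposition \ref{prop:bound} in the literature. The
auxiliary results of \cite{LSY} on general code VOAs, and its example with group
$\mathrm{O}_8^-(2)$, are not needed for Theorem \ref{thm:main} and are not
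treated here.

Section \ref{sec:conf} collects formulas for conformal vectors. Parts (1), (2)
and (3) of Theorem \ref{thm:main} are proved in Sections \ref{sec:ising},
\ref{sec:gen} and \ref{sec:aut} respectively.

\subsection{Notation}

Unless stated otherwise, $R$ is any positive definite even lattice. We write
$\Phi$ for its set of vectors of norm $2$, and $\h=\C\otimes R$. The orthogonal
projection of $\h$ onto $\C\alpha$ is $P_\alpha$, so that $r_\alpha=1-2P_\alpha$.
We put $V=V_{\sqrt{2}R}$ and $Y(u,z)=\sum_n u_{(n)}z^{-n-1}$.

All inner products in $\sqrt{2}R$ are even and all norms are divisible by $4$,
so the cocycle in the construction of \cite{FLM} can be taken trivial. Thus
\[
  V=\bigoplus_{\lambda\in R}M(1)\otimes x^\lambda ,
\]
where $M(1)$ is the Heisenberg VOA of $\h$ and $x^\lambda$ has weight
$(\lambda,\lambda)$. For $\mu\in\frac12R$, the same sum over $\lambda\in\mu+R$ is
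a $V$-module, denoted by $V[\mu]$. The group $\aut(R)$ acts on $V$ by
automorphisms, through its action on $\h$ and $gx^\lambda=x^{g\lambda}$. We write
$\theta$ for the action of $-1$ and $V^+$ for its fixed points. We identify $V_1$
with $\h$; note that $V_1^+=0$.

For an indecomposable root lattice of rank $\ell$ we have $|\Phi|=\ell h$
\cite{CS}. Schur's lemma then gives
\begin{equation}\label{eq:schur}
  \sum_{\alpha\in\Phi}P_\alpha=h\cdot\mathrm{id}_{\h}.
\end{equation}
In particular $\sum_{\beta\in\Phi}(\alpha,\beta)^2=4h$ for $\alpha\in\Phi$. So
there are exactly $2h-4$ ordered pairs of roots $(\beta,\gamma)$ with
$\beta+\gamma=\alpha$.

\section{Conformal vectors and their commutants}\label{sec:conf}

We write down the equations for a conformal vector of $V^+$ and record the
consequences of unitarity. The material of this section is standard.

\subsection{The weight two subspace}

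Let $\{a_i\}$ be an orthonormal basis of $\h$. For a symmetric endomorphism $A$
of $\h$, set $q_A=\frac12\sum_i(Aa_i)(-1)a_i(-1)\vac$. Then $\w=q_{\mathrm{id}}$
and $q_{P_\alpha}=\frac14\alpha(-1)^2\vac$. For $a\in\h$, $\alpha\in\Phi$ and
$\lambda\in\frac12R$ we have
\begin{equation}\label{eq:q}
  (q_A)_{(1)}a=Aa,\qquad
  (q_A)_{(1)}x^\lambda=(A\lambda,\lambda)x^\lambda,\qquad
  x^\alpha_{(1)}a=0 .
\end{equation}
The formula
$Y(x^\alpha,z)x^\lambda=z^{2(\alpha,\lambda)}
\exp\bigl(\sqrt2\sum_{n>0}\alpha(-n)z^n/n\bigr)x^{\lambda+\alpha}$ gives
\begin{equation}\label{eq:x}
  x^\alpha_{(1)}x^\lambda=
  \begin{cases}
    0&\text{if }(\alpha,\lambda)>-1,\\
    x^{\lambda+\alpha}&\text{if }(\alpha,\lambda)=-1,\\
    \text{an element of }M(1)_{>0}\otimes x^{\lambda+\alpha}
      &\text{if }(\alpha,\lambda)<-1,
  \end{cases}
\end{equation}
where $M(1)_{>0}$ is the part of positive weight.

Every element of $V_2^+$ has a unique expression
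\begin{equation}\label{eq:u}
  u=q_A+\sum_{\alpha\in\Phi}c_\alpha x^\alpha,\qquad c_{-\alpha}=c_\alpha\in\C .
\end{equation}
The product $u_{(1)}u'$ on $V_2^+$ is commutative, and the bilinear form defined
by $u_{(3)}u'=\la u,u'\ra\vac$ is
\begin{equation}\label{eq:form}
  \la u,u'\ra=\frac12\tr(AA')+\sum_{\alpha\in\Phi}c_\alpha c'_\alpha .
\end{equation}
A nonzero $u\in V_2^+$ is a \emph{conformal vector} if $u_{(1)}u=2u$. The
operators $L^u(n)=u_{(n+1)}$ then satisfy the Virasoro relations with central
charge $2\la u,u\ra$ \cite{Mi}.

\begin{lem}\label{lem:eqs}
The vector \eqref{eq:u} satisfies $u_{(1)}u=2u$ if and only if
\begin{gather}
  A-A^2=2\sum_{\alpha\in\Phi}c_\alpha^2P_\alpha,\label{eq:A}\\
  \sum_{\beta+\gamma=\alpha}c_\beta c_\gamma
  =2\bigl(1-(A\alpha,\alpha)\bigr)c_\alpha\qquad(\alpha\in\Phi),\label{eq:c}
\end{gather}
where the last sum is over ordered pairs of roots.
\end{lem}

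\begin{proof}
Expand $u_{(1)}u$ using \eqref{eq:q}, \eqref{eq:x}, $(q_A)_{(1)}q_A=2q_{A^2}$ and
$x^\alpha_{(1)}x^{-\alpha}+x^{-\alpha}_{(1)}x^\alpha=8q_{P_\alpha}$. The component
in $M(1)$ gives \eqref{eq:A}, and the coefficient of $x^\alpha$ gives
\eqref{eq:c}.
\end{proof}

\subsection{Unitarity}

The space $V$ has a positive definite Hermitian form $(\cdot|\cdot)$ for which
the $x^\lambda$ are orthonormal and $a(n)^*=a(-n)$ for $a\in\R\otimes R$
(cf.\ \cite{FLM,DL}). The spaces $M(1)_m\otimes x^\lambda$ are mutually
orthogonal, and $\aut(R)$ acts unitarily. The definition of the vertex operators
gives $(x^\alpha_{(n)})^*=x^{-\alpha}_{(2-n)}$.

Call the vector \eqref{eq:u} \emph{real} if $A$ and all $c_\alpha$ are real. In
that case $u_{(n)}^*=u_{(2-n)}$. The forms $(\cdot|\cdot)$ and
$\la\cdot,\cdot\ra$ agree on real vectors. Hence real conformal vectors $u,u'$
satisfy
\begin{equation}\label{eq:uu}
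  (u_{(1)}u'\,|\,u')=(u'_{(1)}u\,|\,u')=(u\,|\,u'_{(1)}u')=2\la u,u'\ra .
\end{equation}
The \emph{commutant} of $\vir(u)$ in $V$ is the subalgebra of all $v$ with
$u_{(n)}v=0$ for every $n\ge0$.

\begin{lem}\label{lem:pos}
Let $u,u'\in V_2^+$ be real conformal vectors.
\begin{enumerate}
\item[(1)] The operator $u_{(1)}$ is positive semidefinite on $V$, and its kernel
is the commutant of $\vir(u)$.
\item[(2)] $u_{(1)}u'=0$ if and only if $\la u,u'\ra=0$.
\item[(3)] If $\la u,u\ra=\frac14$, then $u$ is an Ising vector.
\end{enumerate}
\end{lem}

\begin{proof}
For every $v\in V$,
\[
  \|L^u(-1)v\|^2=2(L^u(0)v\,|\,v)+\|L^u(1)v\|^2 .
\]
If the self-adjoint operator $L^u(0)$ had a negative eigenvalue, an eigenvector
of least weight with negative eigenvalue would be killed by $L^u(1)$. The right
side would then be negative. So $L^u(0)\ge0$. If $L^u(0)v=0$, it follows that
$L^u(n)v=0$ for $n>0$, and then $L^u(-1)v=0$ by the identity. This proves (1),
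and (2) follows from \eqref{eq:uu}. Part (3) holds because a unitary highest
weight module is irreducible.
\end{proof}

\subsection{Conformal vectors attached to roots}

For $\alpha\in\Phi$ we have
$w^\pm(\alpha)=\frac12q_{P_\alpha}\pm\frac14(x^\alpha+x^{-\alpha})$. For a
sublattice $E\simeq E_8$ of $R$ and $y\in E/2E$, set
\[
  \tw_{E,y}=\frac1{16}\,q_{P_E}
  +\frac1{32}\sum_{\alpha\in\Phi\cap E}(-1)^{(\alpha,y)}x^\alpha ,
\]
where $P_E$ is the orthogonal projection onto $\C\otimes E$. These vectors are
real and satisfy $\la u,u\ra=\frac14$. They also satisfy \eqref{eq:A} and
\eqref{eq:c}; for $\tw_{E,y}$ use \eqref{eq:schur} and the count following it,
with $h=30$. So they are Ising vectors.

Suppose that $R$ is an indecomposable root lattice. The same check shows that
$\tw$ is a real conformal vector. Thus $M_R=V^+\cap\ker\tw_{(1)}$. It is a VOA
with Virasoro element $\w-\tw$ and with the grading of $V$ \cite{FZ}. By
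\eqref{eq:schur},
\begin{equation}\label{eq:sum}
  4\sum_{\alpha>0}w^-(\alpha)=(h+2)(\w-\tw),
\end{equation}
where the sum is over a system of positive roots. By \eqref{eq:form},
\begin{equation}\label{eq:ww}
  \la\tw,w^\pm(\alpha)\ra=\frac{1\pm1}{2(h+2)},\qquad
  \la w^-(\alpha),w^-(\beta)\ra=\frac{(\alpha,\beta)^2}{32}
  \quad(\beta\ne\pm\alpha).
\end{equation}
So $w^-(\alpha)\in M_R$ and $w^+(\alpha)\notin M_R$, by Lemma \ref{lem:pos}.

\section{Classification of Ising vectors}\label{sec:ising}

We first recall what we need about $L(\frac12,0)$. Then we find the Ising vectors
of $V^+$ and select those which lie in $M_R$.

\subsection{Highest weights and Miyamoto involutions}

The VOA $L(\frac12,0)$ is rational, and its irreducible modules are
$L(\frac12,t)$ with $t=0,\frac1{16},\frac12$ \cite{DMZ}. This has the following
immediate consequence.

\begin{lem}\label{lem:top}
Let $e\in V^+$ be an Ising vector and let $\mu\in\frac12R$. On the space of
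vectors of $V[\mu]$ killed by all $e_{(n)}$ with $n\ge2$, the operator $e_{(1)}$
is diagonalizable, with eigenvalues in $\{0,\frac1{16},\frac12\}$.
\end{lem}

Miyamoto \cite{Mi} proved that $\tau_e=\exp(16\pi i\,e_{(1)})$ is an automorphism
of $V$, and that $\sigma_e=\exp(2\pi i\,e_{(1)})$ is an automorphism of the
subalgebra fixed by $\tau_e$.

\subsection{Ising vectors of $V^+$}

The next theorem contains Theorems 4.4 and 4.6 of \cite{LSY}.

\begin{thm}\label{thm:ising}
Let $R$ be a positive definite even lattice. The Ising vectors of
$V_{\sqrt{2}R}^+$ are the $w^\pm(\alpha)$ with $\alpha\in\Phi$, and the
$\tw_{E,y}$ with $E_8\simeq E\subset R$ and $y\in E/2E$.
\end{thm}

\begin{proof}
Let $e=q_A+\sum_\alpha c_\alpha x^\alpha$ be an Ising vector.

By \eqref{eq:q}, $e_{(1)}$ acts on $\h=V_1$ as $A$. The modes $e_{(n)}$ with
$n\ge2$ kill $\h$; for $n=2$ this holds because $\theta$ is $-1$ on $e_{(2)}\h$
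and $+1$ on $V_0$. By Lemma \ref{lem:top}, $A$ is diagonalizable with eigenvalues
in $\{0,\frac1{16},\frac12\}$. The trace of \eqref{eq:A} gives
\[
  \tr A=\tr A^2+2\sum_\alpha c_\alpha^2=2\la e,e\ra=\frac12 .
\]
Therefore $A=tP$ for an idempotent $P$, where either $t=\frac12$ and $P$ has rank
$1$, or $t=\frac1{16}$ and $P$ has rank $8$.

Next let $\alpha\in\Phi$. Nonzero vectors of $2R$ have norm at least $8$, so the
shortest vectors of $\alpha+2R$ are $\pm\alpha$. Hence $x^{\alpha/2}$ and
$x^{-\alpha/2}$ form a basis of the lowest weight space of $V[\alpha/2]$. By
\eqref{eq:q} and \eqref{eq:x}, the matrix of $e_{(1)}$ in this basis is
\[
  \begin{pmatrix}
    \frac14(A\alpha,\alpha)&c_\alpha\\[2pt]
    c_\alpha&\frac14(A\alpha,\alpha)
  \end{pmatrix}.
\]
Lemma \ref{lem:top} shows that, for both signs,
\begin{equation}\label{eq:two}
  \tfrac14(A\alpha,\alpha)\pm c_\alpha\in\{0,\tfrac1{16},\tfrac12\}.
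\end{equation}
In particular every $c_\alpha$ is real.

Equation \eqref{eq:A} now reads $t(1-t)P=2\sum_\alpha c_\alpha^2P_\alpha$, with
$c_\alpha^2\ge0$. The right side is real and positive semidefinite, and its image
is the span $H$ of the roots with $c_\alpha\ne0$. So $P$ is the orthogonal
projection onto $H$. Taking traces and using $t\dim H=\frac12$, we get
\begin{equation}\label{eq:count}
  \sum_{\alpha\in\Phi\cap H}c_\alpha^2=\frac{1-t}{4}.
\end{equation}

If $t=\frac12$, then $H=\C\alpha$ for a root $\alpha$, and \eqref{eq:count} gives
$c_\alpha=\pm\frac14$. Thus $e=w^\pm(\alpha)$.

Let $t=\frac1{16}$ and put $\Psi=\Phi\cap H$. For $\alpha\in\Psi$, \eqref{eq:two}
says that both numbers $\frac1{32}\pm c_\alpha$ lie in
$\{0,\frac1{16},\frac12\}$. Hence $c_\alpha=\epsilon_\alpha/32$ with
$\epsilon_\alpha=\pm1$, and \eqref{eq:count} gives $|\Psi|=240$. Now $\Psi$ is a
simply laced root system of rank $8$. An irreducible one of rank $\ell\le8$ has
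at most $30\ell$ roots, with equality only for $E_8$. So $E=\Z\Psi$ is isometric
to $E_8$.

For $\alpha\in\Psi$, equation \eqref{eq:c} becomes
\[
  \sum_{\beta,\gamma\in\Psi,\ \beta+\gamma=\alpha}\epsilon_\beta\epsilon_\gamma
  =56\,\epsilon_\alpha .
\]
The sum has $2\cdot30-4=56$ terms. Hence
$\epsilon_{\beta+\gamma}=\epsilon_\beta\epsilon_\gamma$ whenever
$\beta,\gamma,\beta+\gamma\in\Psi$. Since $E$ is unimodular, there is $y\in E$
with $\epsilon_\alpha=(-1)^{(\alpha,y)}$ for the simple roots $\alpha$ of $\Psi$.
Induction on the height, together with $\epsilon_{-\alpha}=\epsilon_\alpha$,
extends this to all of $\Psi$. Thus $e=\tw_{E,y}$.
\end{proof}

\subsection{Ising vectors of $M_R$}

From now on $R$ is an indecomposable root lattice.

Suppose first that $R=E_8$, and put $\bar R=R/2R$. The form $(y,z)\bmod2$ on
$\bar R$ is nondegenerate and alternating. Let $Q(y)\in\{0,1\}$ be
$(y,y)/2\bmod2$. The classes with $Q=1$ are those of the $120$ pairs $\pm\alpha$
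of roots, and the other $136$ classes have $Q=0$ \cite{CS}. For $y\ne0$ in
$\bar R$ we therefore have
\begin{align*}
  \sum_{\alpha\in\Phi}(-1)^{(\alpha,y)}
  &=\sum_{z\in\bar R}\bigl(1-(-1)^{Q(z)}\bigr)(-1)^{(z,y)}\\
  &=-(-1)^{Q(y)}\sum_{z\in\bar R}(-1)^{Q(z+y)}=-16\,(-1)^{Q(y)} .
\end{align*}
So \eqref{eq:form} gives
\begin{equation}\label{eq:e8}
  \la\tw_y,\tw_z\ra=\frac{Q(y+z)}{32}\quad(y\ne z),\qquad
  \la w^-(\alpha),\tw_y\ra=\frac{1-(-1)^{(\alpha,y)}}{64}.
\end{equation}

\begin{cor}\label{cor:ising}
Part (1) of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
By Theorem \ref{thm:ising}, every Ising vector $e$ of $V^+$ is real. So it lies
in $M_R$ exactly when $\la\tw,e\ra=0$, by Lemma \ref{lem:pos}. A sublattice
isometric to $E_8$ is unimodular, hence an orthogonal summand, so it occurs only
if $R=E_8$. In that case $\tw=\tw_0$. The claim follows from \eqref{eq:ww} and
\eqref{eq:e8}.
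\end{proof}

\section{Generators of $M_R$}\label{sec:gen}

We compare the zero mode of $w^-(\alpha)$ with the operator
$\frac14(1-r_\alpha)$ on $V$. Summing over the positive roots then leads to part
(2) of Theorem \ref{thm:main}.

\subsection{Reflections as Miyamoto involutions}

Let $\alpha\in\Phi$ and $e=w^-(\alpha)$. Formulas \eqref{eq:q} and \eqref{eq:x}
show that, for $a\in\h$ and $\lambda\in R$,
\begin{align}
  4e_{(1)}a&=(1-r_\alpha)a,\label{eq:r0}\\
  4e_{(1)}x^\lambda&=(1-r_\alpha)x^\lambda
    &&\text{if }|(\alpha,\lambda)|\le1,\label{eq:r1}\\
  4e_{(1)}x^\lambda&\in(\alpha,\lambda)^2x^\lambda
    +\textstyle\sum_{\pm}M(1)_{>0}\otimes x^{\lambda\pm\alpha}
    &&\text{if }|(\alpha,\lambda)|\ge2.\label{eq:r2}
\end{align}

\begin{lem}\label{lem:refl}
For $e=w^-(\alpha)$ we have $\tau_e=1$ and $\sigma_e=r_\alpha$ on $V$. If
$e_{(n)}v=0$ for all $n\ge2$, then $4e_{(1)}v=(1-r_\alpha)v$.
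\end{lem}

\begin{proof}
The VOA $V$ is generated by $\h$ and the $x^\beta$ with $\beta\in\Phi$. Among
these generators, $x^{\alpha}$ and $x^{-\alpha}$ may be replaced by $e$. Indeed,
$\h$ and $e$ generate $x^\alpha+x^{-\alpha}$, and applying $\alpha(0)$ gives a
nonzero multiple of $x^\alpha-x^{-\alpha}$.

The span of $\h$ and the $x^\beta$ with $\beta\ne\pm\alpha$ is stable under
$r_\alpha$, and $e_{(1)}=\frac14(1-r_\alpha)$ on it by \eqref{eq:r0} and
\eqref{eq:r1}. Also $e_{(1)}e=2e$ and $r_\alpha e=e$. So $\tau_e=1$ and
$\sigma_e=r_\alpha$ on a generating set, and hence on $V$.

If $v$ is as in the statement, Lemma \ref{lem:top} and $\tau_e=1$ show that $v$
is a sum of eigenvectors of $e_{(1)}$ with eigenvalues $0$ and $\frac12$. On both
kinds of eigenvector, $4e_{(1)}=1-\sigma_e$.
\end{proof}

\subsection{An eigenvalue bound}

Let $W$ be the Weyl group of $R$, and consider the element
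\[
  \Omega=\sum_{\alpha>0}(1-r_\alpha)
\]
of its group algebra. It is self-adjoint on every unitary $W$-module.

\begin{prop}\label{prop:bound}
For $n>0$, every eigenvalue of $\Omega$ on $V_n$ is less than $(h+2)n$.
\end{prop}

\begin{proof}
Write $\rho(X)$ for the largest eigenvalue of $\Omega$ on a nonzero finite
dimensional unitary $W$-module $X$. By \eqref{eq:schur}, $\rho(\h)=h$. Commuting
self-adjoint involutions $r,r'$ satisfy
\[
  (1-r)+(1-r')-(1-rr')=(1-r)(1-r')\ge0 .
\]
Applying this to $r_\alpha\otimes1$ and $1\otimes r_\alpha$ gives
$\rho(X\otimes X')\le\rho(X)+\rho(X')$.

Let $F_k$ be the span of the $x^\lambda$ with $\lambda\in R$ and
$(\lambda,\lambda)=k$. Clearly $\rho(F_0)=0$. We claim that
\begin{equation}\label{eq:Fk}
  \rho(F_k)\le(h+2)k-2\qquad\text{if $k>0$ and $F_k\ne0$}.
\end{equation}

Let $v=\sum_\lambda b_\lambda x^\lambda\in F_k$. For a root $\alpha$, write
$v=v'+v''$, where $v''$ collects the terms with $|(\alpha,\lambda)|\ge2$. The
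reflection $r_\alpha$ preserves both types of term. By \eqref{eq:r1},
\eqref{eq:r2} and $1-r_\alpha\le2$,
\begin{align*}
  4(w^-(\alpha)_{(1)}v\,|\,v)
  &\ge((1-r_\alpha)v'\,|\,v')+4\|v''\|^2\\
  &\ge((1-r_\alpha)v\,|\,v)+2\|v''\|^2 .
\end{align*}
Every nonzero $\lambda\in R$ has $|(\alpha,\lambda)|\ge2$ for some $\alpha>0$. To
see this, write $\lambda=\beta_1+\dots+\beta_m$ as a sum of as few roots as
possible. Then $(\beta_i,\beta_j)\ge0$, since otherwise $\beta_i+\beta_j$ is a
root or zero. So $(\beta_1,\lambda)\ge2$.

Now sum the inequality over $\alpha>0$, and use \eqref{eq:sum} and
$\tw_{(1)}\ge0$. This gives
\[
  (\Omega v\,|\,v)+2\|v\|^2\le(h+2)\bigl((\w-\tw)_{(1)}v\,|\,v\bigr)
  \le(h+2)k\|v\|^2 ,
\]
which proves \eqref{eq:Fk}.

Finally, $V_n$ is spanned by the vectors $a_1(-n_1)\cdots a_m(-n_m)x^\lambda$
with $a_i\in\h$, $n_i\ge1$ and $\sum_i n_i+(\lambda,\lambda)=n$. So it is a sum
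of quotients of $W$-modules $\h^{\otimes m}\otimes F_k$ with $m+k\le n$. On such
a module the eigenvalues of $\Omega$ are at most $hm+\rho(F_k)$. This is at most
$hn$ if $k=0$, and at most $(h+2)n-2$ if $k>0$.
\end{proof}

\subsection{Generation in weight two}

\begin{thm}\label{thm:gen}
$M_R$ is generated by the vectors $w^-(\alpha)$, $\alpha\in\Phi$.
\end{thm}

\begin{proof}
Let $U\subset M_R$ be the subalgebra which they generate, and let
$N=M_R\cap U^\perp$. Both spaces are graded, and $M_R=U\oplus N$. The adjoint of
a mode of $w^-(\alpha)$ is again a mode of $w^-(\alpha)$, so $N$ is stable under
all these modes.

Suppose that $N\ne0$, and let $v\in N$ be a nonzero homogeneous vector of least
weight $n$. Then $n>0$ because $\vac\in U$. By minimality,
$w^-(\alpha)_{(j)}v=0$ for all $\alpha\in\Phi$ and $j\ge2$. Lemma \ref{lem:refl},
\eqref{eq:sum} and $\tw_{(1)}v=0$ give
\[
  \Omega v=4\sum_{\alpha>0}w^-(\alpha)_{(1)}v=(h+2)(\w-\tw)_{(1)}v=(h+2)n\,v .
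\]
This contradicts Proposition \ref{prop:bound}.
\end{proof}

\begin{rem}
The $w^-(\alpha)$ with $\alpha>0$ form a basis of $(M_R)_2$. Indeed, they form a
basis of a complement in $V_2^+$ to the space of all $q_A$. The component of
$\tw_{(1)}q_A$ in $M(1)$ is $\frac4{h+2}q_A$, so no nonzero $q_A$ lies in $M_R$.
\end{rem}

\section{The group $\aut(M_R)$}\label{sec:aut}

An automorphism of $M_R$ permutes the Ising vectors and preserves the form
$\la\cdot,\cdot\ra$. By Theorem \ref{thm:gen}, it is determined by this
permutation.

The group $\aut(R)$ fixes $\tw$, so it acts on $M_R$, with
$fw^-(\alpha)=w^-(f\alpha)$. An element $f$ acts trivially exactly when
$f\alpha=\pm\alpha$ for every root. The signs then agree on adjacent simple
roots, so $f=\pm1$. Thus, for every $R$,
\[
  \aut(R)/\{\pm1\}\subset\aut(M_R).
\]
In particular $\aut(M_R)$ contains $W/(W\cap\{\pm1\})$.

\subsection{The case $R\ne E_8$}

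\begin{thm}\label{thm:aut}
If $R\ne E_8$, then $\aut(M_R)=\aut(R)/\{\pm1\}$.
\end{thm}

\begin{proof}
Let $g\in\aut(M_R)$ and let $\alpha_1,\dots,\alpha_\ell$ be the simple roots. By
Corollary \ref{cor:ising}, $gw^-(\alpha_i)=w^-(\beta_i)$ for roots $\beta_i$,
each determined up to sign. By \eqref{eq:ww},
$(\beta_i,\beta_j)^2=(\alpha_i,\alpha_j)^2$. The Dynkin diagram is a tree, so the
signs can be chosen with $(\beta_i,\beta_j)=(\alpha_i,\alpha_j)$ for all $i,j$.
Then $\alpha_i\mapsto\beta_i$ defines an isometry $f$ of $R$ into itself. It has
determinant $\pm1$, so $f\in\aut(R)$.

The automorphism $f^{-1}g$ fixes each $w^-(\alpha_i)$. Hence it commutes on $M_R$
with $\sigma_{w^-(\alpha_i)}=r_{\alpha_i}$ (Lemma \ref{lem:refl}), and so with
$W$. Every root is $W$-conjugate to a simple root. Therefore $f^{-1}g$ fixes
every $w^-(\alpha)$, and $g=f$ by Theorem \ref{thm:gen}.
\end{proof}

The known groups $\aut(R)$ \cite{CS} give the table of \cite[Theorem 5.4]{LSY}:
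\begin{center}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$R$&$A_1$&$A_n\ (n>1)$&$D_4$&$D_n\ (n>4)$&$E_6$&$E_7$\\\hline
$\aut(M_R)$&$1$&$\mathrm{S}_{n+1}$&$(2^2{:}\mathrm{S}_4){:}\mathrm{S}_3$
&$2^{n-1}{:}\mathrm{S}_n$&$\mathrm{U}_4(2){:}2$&$\Sp_6(2)$\\\hline
\end{tabular}
\end{center}

\subsection{The case $R=E_8$}

Label the $255$ Ising vectors of $M_R$ by the nonzero $y\in\bar R$. Put
$e_y=w^-(\alpha)$ if $y$ is the class of a root $\alpha$, and $e_y=\tw_y$ if
$Q(y)=0$. For $y\ne z$, formulas \eqref{eq:ww} and \eqref{eq:e8} combine into
\begin{equation}\label{eq:symp}
  \la e_y,e_z\ra=
  \begin{cases}
    0&\text{if $(y,z)$ is even},\\
    1/32&\text{if $(y,z)$ is odd}.
  \end{cases}
\end{equation}
The following lemma is known (cf.\ \cite{Mi} and \cite[Section 3]{LS}); we
include a proof.

\begin{lem}\label{lem:sigma}
For $e=e_y$, the map $\sigma_e$ restricts to an automorphism of $M_R$. It fixes
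$e_z$ if and only if $(y,z)$ is even.
\end{lem}

\begin{proof}
If $e=w^-(\alpha)$, then $\tau_e=1$ by Lemma \ref{lem:refl}. If $e=\tw_y$, then
$e_{(1)}=\frac1{16}$ on $\h$, so $\theta\tau_e$ fixes $\h$ pointwise. Hence
$\theta\tau_e$ multiplies each $x^\alpha$ by a scalar. It fixes $e$, in which
every $x^\alpha$ has a nonzero coefficient. So these scalars are $1$, and
$\tau_e=\theta$. In both cases $\sigma_e$ is an automorphism of $V^+$. It
preserves $M_R$ because $e_{(1)}$ does.

Clearly $\sigma_ee=e$. If $z\ne y$ and $(y,z)$ is even, then $e_{(1)}e_z=0$ by
\eqref{eq:symp} and Lemma \ref{lem:pos}, so $\sigma_e$ fixes $e_z$.

Let $(y,z)$ be odd and put $v=e_z-\frac18e$. Since $\la e,v\ra=0$ and $V_1^+=0$,
the vector $v$ is killed by all $e_{(n)}$ with $n\ge2$. If $\sigma_e$ fixed
$e_z$, it would fix $v$, and Lemma \ref{lem:top} would give $e_{(1)}v=0$. Then
$e_{(1)}e_z=\frac14e$ and $(e_{(1)}e_z\,|\,e_z)=\frac1{128}$. But this number is
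$\frac1{16}$ by \eqref{eq:uu}.
\end{proof}

\begin{thm}\label{thm:e8}
$\aut(M_{E_8})\simeq\Sp_8(2)$.
\end{thm}

\begin{proof}
For $g\in\aut(M_R)$, define a permutation $\bar g$ of $\bar R$ by $\bar g0=0$ and
$ge_y=e_{\bar gy}$. By \eqref{eq:symp}, $\bar g$ preserves the alternating form.
Hence $\bar g(y+z)-\bar gy-\bar gz$ is orthogonal to all of
$\bar g\bar R=\bar R$, and so it is zero. Thus $g\mapsto\bar g$ is a homomorphism
into $\Sp(\bar R)=\Sp_8(2)$. It is injective by Theorem \ref{thm:gen}.

Let $g=\sigma_{e_y}$. By Lemma \ref{lem:sigma}, the kernel of $\bar g-1$ is
$y^\perp$. As $\bar g$ is symplectic, the image of $\bar g-1$ is
$(y^\perp)^\perp=\{0,y\}$. So $\bar g$ is the transvection $z\mapsto z+(y,z)y$.
The transvections generate the symplectic group \cite[Chapter 8]{T}, so the
homomorphism is onto.
\end{proof}

Corollary \ref{cor:ising} and Theorems \ref{thm:gen}, \ref{thm:aut} and
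\ref{thm:e8} together prove Theorem \ref{thm:main}.

\end{document}
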